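\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\newcommand{\al}{{\mathfrak A}}
\newcommand{\md}{M_d({\mathbb C})}
\newcommand{\cb}{{\cal B}}
\newcommand{\ce}{{\cal E}}
\DeclareMathOperator{\sech}{sech}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
{\Large\bf A Short Proof of the Large Deviation Principle\\[2pt]
for Quantum Spin Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{abstract}
We give an elementary proof of Ogata's theorem: averages of local
observables obey the full large deviation principle in KMS-states and
in $C^*$-finitely correlated states of a quantum spin chain.
The proof rests on one observation. The hyperbolic secant of a local
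Hamiltonian is supermultiplicative, up to a constant, in the operator order.
\end{abstract}
\bigskip
\hrule
\bigskip

\section{Introduction}
The local terms of a macroscopic quantum observable need not commute,
and this obstructs the classical proofs of large deviation principles.
Neto\v{c}n\'y and Redig \cite{nr} treated one-site observables at high
temperature. On a chain, the upper bound for general observables is due to
Lenci and Rey-Bellet \cite{lr} for KMS-states, and to Hiai, Mosonyi and
Ogawa \cite{hmo} for $C^*$-finitely correlated states.
Ogata \cite{og} obtained the full principle for both classes. She deduced
it from the G\"artner--Ellis theorem, by means of a spectral gap and
perturbation theory for non-commutative Ruelle transfer operators.

The work closest to ours is the later proof of Ogata and Rey-Bellet
\cite{orb}, which uses subadditivity in place of transfer operators.
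They cut the chain into many long blocks, control the overlap between
spectral projections of non-commuting observables, and take successive
limits in the volume and the block length. The state is assumed to be
asymptotically decoupled. This property is quoted for KMS-states,
and among finitely correlated states it holds only for the mixing ones.

Here we show that one operator inequality and Fekete's lemma suffice.
No overlap estimate or second length scale is needed, and all
$C^*$-finitely correlated states are covered.
\medskip

Let $\al$ be the quasi-local algebra of the chain $\mathbb Z$ with one-site
algebra $\md$. We write $\al_\Lambda$ for the subalgebra of a region
$\Lambda$ and $\gamma_j$ for the shift by $j$ sites.
An \emph{interaction} $\Phi$ assigns a self-adjoint $\Phi(X)\in\al_X$ to each
nonempty finite $X\subset\mathbb Z$. All interactions below are
translation-invariant and of finite range:
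$\Phi(X+j)=\gamma_j(\Phi(X))$, and for some $r\in\mathbb N$ we have
$\Phi(X)=0$ whenever ${\rm diam}\,X>r$. Put
\[
H_\Phi(\Lambda):=\sum_{X\subset\Lambda}\Phi(X),\qquad
H_n:=H_\Phi([1,n]),\qquad M:=\sum_{X\ni0}\|\Phi(X)\|,
\]
so that $\|H_\Phi(\Lambda)\|\le M|\Lambda|$. Given a state $\omega$, let
\[
\mu_n(\,\cdot\,):=\omega\big(1_{(\cdot)}(H_n/n)\big)
\]
be the distribution of $H_n/n$. It is a probability measure on $[-M,M]$.
The sequence $\{\mu_n\}$ satisfies the \emph{large deviation principle with
good rate function} $I:\mathbb R\to[0,\infty]$ if the sets $\{I\le s\}$,
$s<\infty$, are compact and
\[
\limsup_{n\to\infty}\frac1n\log\mu_n(\Gamma)\le-\inf_\Gamma I,\qquad
\liminf_{n\to\infty}\frac1n\log\mu_n(O)\ge-\inf_O I
\]
for all closed $\Gamma$ and all open $O$.

\paragraph{KMS-states}
Let $\Psi$ be an interaction, $\tau_\Psi$ its dynamics, and
$\beta\in\mathbb R$. We use the following standard fact
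(\cite{ar2}, \cite[6.2.15 and 6.2.47]{br}). There is exactly one
$(\tau_\Psi,\beta)$-KMS state $\omega$. In particular it is
translation-invariant, and for every local $A$,
\begin{equation}\label{gibbs}
\omega(A)=\lim_{N\to\infty}\omega_{[-N,N]}(A),\qquad
\omega_\Lambda(A):=\frac{{\rm Tr}_\Lambda\big(e^{-\beta H_\Psi(\Lambda)}A\big)}
{{\rm Tr}_\Lambda\, e^{-\beta H_\Psi(\Lambda)}}.
\end{equation}
\begin{thm}[Ogata]\label{tkms}
For all interactions $\Psi,\Phi$ and all $\beta\in\mathbb R$, the
distributions of $\frac1nH_\Phi([1,n])$ in the $(\tau_\Psi,\beta)$-KMS state
satisfy the large deviation principle with a good rate function.
\end{thm}

\paragraph{Finitely correlated states}
Let $\cb$ be a finite dimensional $C^*$-algebra and
$\ce:\md\otimes\cb\to\cb$ a unital completely positive map. Put
\[
\hat\ce(b):=\ce(1\otimes b),\qquad \ce^{(1)}:=\ce,\qquad
\ce^{(n+1)}:=\ce^{(n)}\circ({\rm id}^{\otimes n}\otimes\ce).
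\]
Call a state $\rho$ on $\cb$ \emph{invariant} if $\rho\circ\hat\ce=\rho$.
Every such $\rho$ defines a translation-invariant state on $\al$ by
\begin{equation}\label{fcs}
\omega_\rho(A):=\rho\big(\ce^{(n)}(A\otimes1)\big),\qquad A\in\al_{[1,n]}.
\end{equation}
These are the $C^*$-finitely correlated states of \cite{fnw}.
In \cite{og} the state $\rho$ is taken faithful, which we shall not need.
\begin{thm}[Ogata]\label{tfc}
For every interaction $\Phi$, the distributions of $\frac1nH_\Phi([1,n])$ in
any $C^*$-finitely correlated state satisfy the large deviation principle
with a good rate function.
\end{thm}

To prove these theorems we test $\mu_n$ against a function with a peak
at a given point $x$. We consider
\[
\omega\big(\sech\lambda(H_n-nx)\big),\qquad \sech u:=1/\cosh u .
\]
The reason for this choice is as follows. In one dimension, cutting the
chain changes $e^{\pm\lambda H_n}$ by at most a constant factor in the
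operator order. Operator inequalities can be added, which gives a bound on
$\cosh$. They can also be inverted, which gives a bound on $\sech$.
The expectations above are then supermultiplicative up to a constant, and
their decay rates determine the rate function.

We have not found this step in the literature. The other ingredients
are known in some form and are credited where they appear. We prove all of
them. Apart from textbook analysis and combinatorics, (\ref{gibbs}) is the
only result quoted in the proofs of the two theorems.

Section \ref{main} derives the large deviation principle from a lower
factorization property of the state. Sections \ref{kms} and \ref{finite}
verify this property and complete the proofs. Section \ref{diff} is a
complement, which recovers the description of the rate function given in
\cite{og}. Appendix \ref{app} proves the bound for cutting the chain.

\section{Supermultiplicativity of the hyperbolic secant}\label{main}
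The following form of Araki's estimate \cite{ar1} is proved in
Appendix \ref{app}.
\begin{lem}\label{cut}
Let $\Lambda_1,\Lambda_2$ be adjacent finite intervals, and set
$H:=H_\Phi(\Lambda_1\cup\Lambda_2)$ and
$H':=H_\Phi(\Lambda_1)+H_\Phi(\Lambda_2)$. Then for all $t\in\mathbb R$,
\[
C_t^{-1}e^{tH'}\le e^{tH}\le C_t\,e^{tH'},\qquad
C_t:=\exp\big(2e^{2rM|t|}-2\big).
\]
\end{lem}
Our condition on the state is a quantum version of the selective lower
decoupling of \cite{cjps}.
\begin{assum}\label{low}
There are $l\in\mathbb N$ and $c>0$ such that
\[
\sum_{g=0}^{l-1}\omega\big(A\,\gamma_{n+g}(B)\big)\ge c\,\omega(A)\,\omega(B)
\]
for all $n,m\in\mathbb N$ and all positive $A\in\al_{[1,n]}$,
$B\in\al_{[1,m]}$.
\end{assum}
\begin{lem}\label{super}
Under Assumption \ref{low}, the limit
\begin{equation}\label{lim}
I_\lambda(x):=-\lim_{n\to\infty}\frac1n\log
\omega\big(\sech\lambda(H_n-nx)\big)
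\end{equation}
exists for all $\lambda>0$ and $x\in\mathbb R$.
\end{lem}
\begin{pf}
Put $K_\Lambda:=\lambda(H_\Phi(\Lambda)-x|\Lambda|)$, and let
$\Lambda_1,\Lambda_2$ be adjacent intervals with union $\Lambda$.
Lemma \ref{cut} gives
$e^{\pm K_\Lambda}\le C_\lambda e^{\pm(K_{\Lambda_1}+K_{\Lambda_2})}$.
Add these two inequalities. Since $K_{\Lambda_1}$ and $K_{\Lambda_2}$
commute and $\cosh(u+v)\le2\cosh u\cosh v$, we get
\[
\cosh K_\Lambda\le C_\lambda\cosh(K_{\Lambda_1}+K_{\Lambda_2})
\le2C_\lambda\cosh K_{\Lambda_1}\cosh K_{\Lambda_2}.
\]
Inversion reverses the order of positive definite matrices, so
\begin{equation}\label{key}
\sech K_\Lambda\ \ge\ (2C_\lambda)^{-1}\sech K_{\Lambda_1}\,\sech K_{\Lambda_2}.
\end{equation}
This also holds if one of the intervals is empty.

Write $F_n:=\sech K_{[1,n]}$ and $a_n:=\omega(F_n)\in(0,1]$.
For $0\le g<l$, cut $[1,n+m+l]$ into consecutive intervals of lengths
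$n,\,g,\,m,\,l-g$, and apply (\ref{key}) three times. The second and fourth
factors are at least $\varepsilon:=\sech(\lambda l(M+|x|))$, so
\[
F_{n+m+l}\ge\varepsilon^2(2C_\lambda)^{-3}F_n\,\gamma_{n+g}(F_m).
\]
Apply $\omega$ and sum over $g$. By Assumption \ref{low},
\[
a_{n+m+l}\ge\kappa\,a_na_m,\qquad
\kappa:=c\,\varepsilon^2(2C_\lambda)^{-3}/l .
\]
Thus $\log(\kappa a_{n-l})$, $n>l$, is a superadditive sequence, and
Fekete's lemma gives the limit.
\end{pf}
The next lemma is an elementary case of Bryc's inverse Varadhan lemma.
Combining that lemma with subadditivity is a classical strategy; see
\cite{bryc} and \cite[Sections 4.4 and 6.4]{dz}.
\begin{lem}\label{ldp}
If the limits (\ref{lim}) exist for a state $\omega$, then $\{\mu_n\}$
satisfies the large deviation principle with the good rate function
$I:=\sup_{\lambda>0}I_\lambda$.
\end{lem}
\begin{pf}
As $e^{-|u|}\le\sech u\le2e^{-|u|}$, we have
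\[
I_\lambda(x)=-\lim_{n\to\infty}\frac1n\log\int e^{-n\lambda|y-x|}d\mu_n(y).
\]
So $I_\lambda$ is finite, $\lambda$-Lipschitz, and at least
$\lambda\,{\rm dist}(x,[-M,M])$. Hence $I$ is nonnegative, lower
semicontinuous and infinite off $[-M,M]$, and its level sets are compact.
For $U=(x-\delta,x+\delta)$,
\begin{equation}\label{sand}
e^{-n\lambda\delta}\mu_n(U)\le\int e^{-n\lambda|y-x|}d\mu_n(y)
\le\mu_n(U)+e^{-n\lambda\delta}.
\end{equation}

Let $O$ be open and $x\in O$ with $I(x)<\infty$. Choose $\delta$ with
$U\subset O$, and then $\lambda$ with $\lambda\delta>I(x)$.
Since $I(x)\ge I_\lambda(x)$, the last term of (\ref{sand}) is exponentially
smaller than the integral. Therefore
$\liminf\frac1n\log\mu_n(O)\ge-I_\lambda(x)\ge-I(x)$.

Let $\Gamma$ be closed and $s<\inf_\Gamma I$. For each $x\in\Gamma$ choose
$\lambda$, and then $\delta$, with $I_\lambda(x)-\lambda\delta>s$.
By (\ref{sand}), $\limsup\frac1n\log\mu_n(U)\le-s$. Finitely many of these
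intervals cover $\Gamma\cap[-M,M]$, so
$\limsup\frac1n\log\mu_n(\Gamma)\le-s$.
\end{pf}
\begin{thm}\label{gen}
Let $\omega$ be a finite convex combination of states that satisfy
Assumption \ref{low}. Then for every interaction $\Phi$, the sequence
$\{\mu_n\}$ satisfies the large deviation principle with a good rate function.
\end{thm}
\begin{pf}
By Lemma \ref{super}, the limit (\ref{lim}) exists for each component of
positive weight. It then exists for $\omega$, and equals the least of these
limits. Apply Lemma \ref{ldp}.
\end{pf}

\section{Large deviations in KMS-states}\label{kms}
The factorization of KMS-states is known \cite[Section 4]{hmo}.
It follows directly from Lemma \ref{cut}.
\medskip

\begin{pf}[Proof of Theorem \ref{tkms}]
Let $A\in\al_{[1,n]}$ and $B\in\al_{[1,m]}$ be positive, and put
$B':=\gamma_n(B)$. For $N\ge n+m$, split $\Lambda:=[-N,N]$ into
$L:=[-N,n]$ and $R:=[n+1,N]$. Lemma \ref{cut}, for the interaction $\Psi$
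and $t=-\beta$, compares the Gibbs weights and hence also their traces.
So, with $C$ independent of $n$ and $N$,
\[
C^{-2}\,\omega_L\otimes\omega_R\le\omega_\Lambda\le C^2\,\omega_L\otimes\omega_R .
\]
Evaluating this on $AB'$, on $A$ and on $B'$ gives
\[
C^{-6}\omega_\Lambda(A)\,\omega_\Lambda(B')\le\omega_\Lambda(AB')
\le C^6\omega_\Lambda(A)\,\omega_\Lambda(B').
\]
Letting $N\to\infty$, we obtain
\begin{equation}\label{kmsfac}
C^{-6}\omega(A)\,\omega(B)\le\omega\big(A\,\gamma_n(B)\big)
\le C^6\omega(A)\,\omega(B).
\end{equation}
Thus Assumption \ref{low} holds with $l=1$, and Theorem \ref{gen} applies.
\end{pf}

\section{Large deviations in $C^*$-finitely correlated states}\label{finite}
The sum over gaps in Assumption \ref{low} absorbs any periodicity of the
state. We can therefore replace the decomposition theory of \cite{fnw} by
convexity.
\begin{lem}\label{ext}
If $\rho$ is an extreme point of the set of invariant states, then
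$\omega_\rho$ satisfies Assumption \ref{low}.
\end{lem}
\begin{pf}
Let $V$ be the real vector space of self-adjoint functionals $\varphi$ on
$\cb$ with $-s\rho\le\varphi\le s\rho$ for some $s\ge0$. The least such $s$
is a norm $\|\varphi\|_\rho$ on $V$. The map
$S\varphi:=\varphi\circ\hat\ce$ is a contraction for this norm, and it
preserves $\varphi(1)$. If $S\varphi=\varphi$, then
$\rho\pm\epsilon(\varphi-\varphi(1)\rho)$ are invariant states for small
$\epsilon>0$, so $\varphi=\varphi(1)\rho$ by extremality.

Put $S_l:=\frac1l\sum_{g=0}^{l-1}S^g$. For $\varphi\in V$ the sequence
$S_l\varphi$ is bounded, and each of its limit points is fixed by $S$.
Hence $S_l\varphi\to\varphi(1)\rho$. Because $V$ is finite dimensional,
there is an $l$ with
$\|S_l\varphi-\varphi(1)\rho\|_\rho\le\frac12\|\varphi\|$ for all
$\varphi\in V$, where $\|\cdot\|$ is the usual norm of a functional.
For positive $\varphi$ we have $\|\varphi\|=\varphi(1)$, and so
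\begin{equation}\label{ces}
S_l\varphi\ge\tfrac12\varphi(1)\rho,\qquad 0\le\varphi\in V.
\end{equation}

Given positive $A\in\al_{[1,n]}$ and $B\in\al_{[1,m]}$, set
\[
\varphi_A(b):=\rho\big(\ce^{(n)}(A\otimes b)\big),\qquad
b_B:=\ce^{(m)}(B\otimes1)\ge0 .
\]
Then $0\le\varphi_A\le\|A\|\,\rho\circ\hat\ce^n=\|A\|\rho$, so
$\varphi_A\in V$. By (\ref{fcs}),
\[
\varphi_A(1)=\omega_\rho(A),\qquad\rho(b_B)=\omega_\rho(B),\qquad
(S^g\varphi_A)(b_B)=\omega_\rho\big(A\,\gamma_{n+g}(B)\big).
\]
Evaluating (\ref{ces}) for $\varphi_A$ at $b_B$ gives Assumption \ref{low}
with $c=l/2$.
\end{pf}
\begin{pf}[Proof of Theorem \ref{tfc}]
The invariant states form a compact convex set of finite dimension.
By Minkowski's theorem, $\rho$ is a finite convex combination of its extreme
points. Since $\omega_\rho$ is affine in $\rho$, the result follows from
Lemma \ref{ext} and Theorem \ref{gen}.
\end{pf}

\section{The logarithmic moment generating function}\label{diff}
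This section is not needed for Theorems \ref{tkms} and \ref{tfc}.
On the way to those theorems, \cite{og} shows that
\[
f(\alpha):=\lim_{n\to\infty}\frac1n\log Z_n(\alpha),\qquad
Z_n(\alpha):=\omega(e^{\alpha H_n}),
\]
exists and is differentiable, for KMS-states and for the extremal components
of finitely correlated states. This too follows from the hyperbolic secant,
once we add the upper factorization property of \cite{hmo}:
\begin{equation}\label{up}
\omega\big(A\,\gamma_n(B)\big)\le c'\omega(A)\,\omega(B),\qquad
0\le A\in\al_{[1,n]},\quad 0\le B\in\al_{[1,m]}.
\end{equation}
KMS-states satisfy (\ref{up}) by (\ref{kmsfac}). The states of
Lemma \ref{ext} satisfy it because the two norms on $V$ are equivalent, which
gives $\varphi_A\le c'\varphi_A(1)\rho$. A classical counterpart of the next
result is the differentiability of the $L^q$-spectrum of a quasi-Bernoulli
measure; see \cite{he}.
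\begin{prop}
If $\omega$ satisfies Assumption \ref{low} and (\ref{up}), then $f$ exists and
is differentiable on $\mathbb R$, and $I(x)=\sup_\alpha\{\alpha x-f(\alpha)\}$.
\end{prop}
\begin{pf}
The inverse of $e^{\alpha H}\sech(\lambda H-u)$ is a positive combination of
$e^{(\lambda-\alpha)H}$ and $e^{-(\lambda+\alpha)H}$. We may therefore repeat
the proof of Lemma \ref{super}, using Lemma \ref{cut} at
$t=\pm\lambda-\alpha$ and taking $u=0$ on the two short intervals. For
$a_n(u):=\omega(e^{\alpha H_n}\sech(\lambda H_n-u))$ this gives
\begin{equation}\label{tilt}
a_{n+m+l}(u+v)\ge\kappa\,a_n(u)\,a_m(v).
\end{equation}
Here $\kappa>0$ is uniform in $u,v\in\mathbb R$, $\lambda\in[0,1]$ and
$\alpha$ in a bounded set. In particular $Z_{n+m+l}\ge\kappa Z_nZ_m$, while
Lemma \ref{cut} and (\ref{up}) give $Z_{n+m}\le c'C_\alpha Z_nZ_m$.
By Fekete's lemma $f$ exists, and
$\kappa e^{-lf}Z_n\le e^{nf}\le c'C_\alpha Z_n$.
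Also $f$ is convex and $|f(\alpha)|\le M|\alpha|$.

Fix $\alpha$, and choose $D$ with $D^{-1}\le Z_ne^{-nf}\le D$ on
$[\alpha-1,\alpha+1]$ for all $n$. Let $x_-\le x_+$ be the one-sided
derivatives of $f$ at $\alpha$. The measures
$d\nu_n(y):=e^{n(\alpha y-f(\alpha))}d\mu_n(y)$ on $[-M,M]$ have mass at most
$D$, and $\int e^{sy}d\nu_n=Z_n(\alpha+s/n)e^{-nf(\alpha)}$.
So every weak limit point $\nu$ of $\{\nu_n\}$ obeys
\[
D^{-1}\le\int e^{\pm s(y-x_\pm)}d\nu(y)\le D,\qquad s>0 .
\]
Let $s\to\infty$. The upper bounds show that $\nu$ is carried by $[x_-,x_+]$,
and then the lower bounds give $\nu(\{x_\pm\})\ge D^{-1}$. Consequently
\begin{equation}\label{atom}
\liminf_{n\to\infty}\int\sech\big(s(y-x_\pm)\big)\,d\nu_n(y)\ge D^{-1},
\qquad s>0 .
\end{equation}

Now fix a limit point $\nu$, and let $x=\theta x_-+(1-\theta)x_+$ with
$0<\theta<1$. For $s>0$ and large $N$, apply (\ref{tilt}) with
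\[
n=\lfloor\theta N\rfloor,\quad m=N-n-l,\quad\lambda=s/N,\quad
u=\lambda nx_-,\quad v=\lambda mx_+ .
\]
As $\lambda n\le s$ and $\lambda m\le s$, we obtain
\begin{multline*}
\int\sech(sy-u-v)\,d\nu_N\\
\ge\kappa e^{-lf(\alpha)}
\int\sech\big(s(y-x_-)\big)\,d\nu_n\int\sech\big(s(y-x_+)\big)\,d\nu_m .
\end{multline*}
Let $N\to\infty$ along a subsequence with $\nu_N\to\nu$, noting that
$u+v\to sx$, and then let $s\to\infty$. By (\ref{atom}),
$\nu(\{x\})\ge\kappa e^{-lf(\alpha)}D^{-2}$ for every $\theta$.
Since $\nu$ is finite, this forces $x_-=x_+$.

The formula for $I$ follows from the G\"artner--Ellis theorem and the
uniqueness of rate functions \cite[Theorem 2.3.6 and Lemma 4.1.4]{dz}.
\end{pf}
The transfer operator method also yields analyticity of $f$.
The present argument does not.

\appendix
\section{Cutting the chain}\label{app}
We prove Lemma \ref{cut} by counting nested commutators. The count by set
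partitions is adapted from Avdoshkin and Dymarsky \cite{ad}; see also
\cite{bouch}.
\medskip

\begin{pf}[Proof of Lemma \ref{cut}]
Translate so that the cut lies between the sites $0$ and $1$. Let
$D_j:=(-jr,jr]\cap\mathbb Z$ for $j\ge0$, so that $\al_{D_0}=\mathbb C1$.
For $j\ge1$, let $V_j$ and $V_j'$ be the sums of those terms $\Phi(X)$ of $H$
and of $H'$, respectively, for which $X\subset D_j$ and
$X\not\subset D_{j-1}$. Each such $X$ contains one of the $2r$ sites of
$D_j\setminus D_{j-1}$. Hence $V_j,V_j'\in\al_{D_j}$ have norm at most
$J:=2rM$. If $j\ge2$ and ${\rm diam}\,X\le r$, such an $X$ neither crosses the
cut nor meets $D_{j-2}$. So for $j\ge2$ we have $V_j=V_j'$, and this operator
commutes with $\al_{D_{j-2}}$.

Put $T_j(Q):=V_jQ-QV_j'$. Then $\|T_j\|\le2J$, and $T_j$ maps $\al_{D_p}$
into $\al_{D_{\max(p,j)}}$. It annihilates $\al_{D_p}$ when $j\ge p+2$.
Since $\sum_jT_j(Q)=HQ-QH'$, we have
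\[
e^{sH}e^{-sH'}=\sum_{k=0}^\infty\frac{s^k}{k!}
\sum_{j_1,\dots,j_k}T_{j_k}\cdots T_{j_1}(1).
\]
A term vanishes unless $j_i\le1+\max\{0,j_1,\dots,j_{i-1}\}$ for every $i$.
In such a sequence the values first appear in the order $1,2,3,\dots$, so the
sequence is determined by the partition of $\{1,\dots,k\}$ into its level
sets. The number of nonzero terms of order $k$ is thus at most the Bell number
$B_k$. Using $\sum_kB_kz^k/k!=\exp(e^z-1)$, we get
\[
\big\|e^{sH}e^{-sH'}\big\|\le\exp\big(e^{2J|s|}-1\big).
\]
With $E:=e^{tH/2}e^{-tH'/2}$, it follows that
\[
e^{-tH'/2}e^{tH}e^{-tH'/2}=E^*E\le\|E\|^2\le C_t ,
\]
that is, $e^{tH}\le C_te^{tH'}$. Exchanging $H$ and $H'$ in the argument gives
the other inequality.
\end{pf}

\end{document}
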